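\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nuw}{\nu_\circ}
\newcommand{\nub}{\nu_\bullet}
\newcommand{\qs}{\mathbb Q}
\newcommand{\cs}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Ising model on cubic maps: a direct proof]{The Ising model on cubic maps:\\ a direct proof of the equation in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou, Carrance and Louf proved that the generating function of the Ising model on cubic maps of all genera satisfies a fourth order partial differential equation, from which its coefficients can be computed in polynomial time. They deduce it from the KP hierarchy for bipartite maps, through a change of variables.

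We give a short proof that uses no bipartite maps and assumes nothing about integrable hierarchies. One identity between $2\times2$ minors, applied to the moments of a complex Gaussian matrix, relates four series of colored maps. Erasing vertices of degree $1$ and $2$ expresses each of them in terms of the Ising series. The equation comes out in a one-line form, and every calculation can be done by hand.
\end{abstract}

\maketitle

%=====================================================
\section{Introduction}
%=====================================================

\emph{Maps} are connected graphs drawn on closed orientable surfaces in such a way that every face is a disk. The classical way to count them, due to Tutte, is to delete an edge and keep track of the boundaries that this creates. It works in every fixed genus, but the number of boundaries to be recorded grows with the genus, and the method soon becomes impractical.

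Recurrences that are uniform in the genus come from another source, the \emph{Kadomtsev--Petviashvili} (KP) equation. The model case is that of triangulations, treated by Kazakov, Kostov and Nekrasov~\cite{KKN} and by Goulden and Jackson~\cite{GJ}: one writes the KP equation for maps with degrees $1$, $2$, $3$, and then eliminates the degrees $1$ and $2$. Similar schemes have been applied to other families~\cite{CC,KZ}, and recently to bipartite maps with bounded face degrees~\cite{Bonzom}.

In the \emph{Ising model}, each vertex of the map is black or white, and the weight of an edge depends on the colors of its ends. The planar case was solved by Kazakov and Boulatov~\cite{Ka86,BK87}. For \emph{cubic} maps, whose vertices all have degree $3$, Bousquet-M\'elou, Carrance and Louf~\cite{BCL} found an equation that covers all genera at once. The purpose of this paper is to give a simpler proof of their main theorem.

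Consider the cubic maps of genus $g$ with $2n$ black or white vertices, with half-edges labeled from $1$ to $6n$. Give weight $\nuw$ to each edge with two white ends and $\nub$ to each edge with two black ends. Let $I_{n,g}(\nub,\nuw)$ be the total weight of these maps, and let
\[
I=\sum_{n\ge1,\ g\ge0}\frac{t^{3n}s^g}{(6n)!}\,I_{n,g}(\nub,\nuw).
\]

\begin{theorem}[{\cite[Thms.~1.1 and~3.3]{BCL}}]\label{thm:main}
The series $I$ satisfies an explicit partial differential equation (PDE) of order $4$ and degree $2$ in the variables $t,\nub,\nuw$, with coefficients in $\qs[t,\nub,\nuw,s]$, namely Equation~\eqref{eq:BCL} below. From this equation, the polynomials $I_{n,g}$ can be computed in time and space polynomial in $n$ and $g$.
\end{theorem}

We also recover the inequality that is deduced from this theorem in~\cite[Cor.~1.2]{BCL}, where it is stated for $n\geq5$.

\begin{cor}\label{cor:ineq}
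Let $\nub,\nuw>0$ and $\vec I_{n,g}=I_{n,g}(\nub,\nuw)/(6n-1)!$. For $n\ge4$,
\[
n\vec I_{n,g}\ \ge\ \frac{\min(\nuw^2,\nub)^4}{\nuw^2+\nub+\nuw/\nub+1/\nuw}
\Bigg(n^3\vec I_{n-2,g-1}+\sum_{\substack{i+j=n-2\\ h+k=g}}ij\,\vec I_{i,h}\vec I_{j,k}\Bigg).
\]
\end{cor}

The proof of Theorem~\ref{thm:main} in~\cite{BCL} takes as input the KP hierarchy for bipartite maps~\cite{GJ}, which rests on the characters of the symmetric group and on the theory of tau functions. It specializes the first KP equation to bipartite maps with degrees $2$ and $3$ by removing chains of vertices. A second decomposition into chains relates these maps to the Ising model by a nonlinear change of four variables. Finally, the equation is carried through the Jacobian matrix of this change.

Our approach stays with colored maps from beginning to end. The KP equation holds for them as they are, and a short determinant calculation proves it. Apart from the expressions of five small Schur polynomials, the only results we quote are two textbook facts on Gaussian variables: Wick's formula and Ginibre's eigenvalue density. Each term of the KP equation is then evaluated by erasing vertices one at a time. No chains occur, and the operators of~\cite{BCL} appear directly, as the insertion of a leaf or of a vertex of degree $2$ on an edge.

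The ingredients are classical, and our contribution is to combine them so that the intermediate steps disappear. The expansion of Gaussian integrals in maps is explained in~\cite[Ch.~3]{LZ}, and its use for the Ising model is due to Kazakov~\cite{Ka86}. That two-matrix integrals are determinants and satisfy the KP equation is well known in mathematical physics; see~\cite{Mehta,AvM}, and~\cite{Marshakov} for the version with a complex matrix and its adjoint. Our derivation of this equation is the Wronskian argument of Freeman and Nimmo~\cite{FN}; identity~\eqref{eq:plucker} is also the first case of Giambelli compatibility~\cite{BOS}. The elimination of small degrees follows the idea of~\cite{KKN,GJ}. Two ideas are taken from~\cite{BCL} itself. The insertion of a leaf is used there, in Section~5.3, for maps with one face; the operator $\Upsilon_\circ$ of that section is in fact equal to the operator $\Lambda$ of the main equation. And we compute the coefficients in the same order as in~\cite[Sec.~4]{BCL}.

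The paper is organized as follows. Section~\ref{sec:KP} establishes the KP equation for colored maps, and Section~\ref{sec:Ising} turns it into the PDE for $I$. Section~\ref{sec:algo} gives the algorithm and completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:ineq} is proved in Section~\ref{sec:ineq}.

%=====================================================
\section{Colored maps with small degrees}\label{sec:KP}
%=====================================================

\subsection{Definitions}\label{sec:def}

A \emph{labeled map} with $e\ge1$ edges is a pair $(\sigma,\alpha)$ of permutations of the set of half-edges $\{1,\dots,2e\}$, generating a transitive group, where $\alpha$ is an involution without fixed points. The cycles of $\sigma$, $\alpha$ and $\sigma\alpha$ are the vertices, edges and faces. Their numbers $v,e,f$ give the genus $g$ by $v-e+f=2-2g$. A \emph{leaf} is a vertex of degree $1$.

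In a \emph{colored map}, each vertex is either white of degree $1$, $2$ or $3$, or black of degree $3$. The weight of such a map is the product of $s^g$, of a factor $p_k$ per white vertex of degree $k$, of a factor $q$ per black vertex, and of a factor $w_{ab}$ per edge whose ends have colors $a$ and $b$, where
\[
w_{\circ\circ}=x,\qquad w_{\bullet\bullet}=y,\qquad w_{\circ\bullet}=w_{\bullet\circ}=z .
\]
Let $F$ be the sum, over all labeled colored maps, of the weight divided by $(2e)!$. We write $F_k=\partial F/\partial p_k$, and similarly for higher derivatives and for other series.

There are finitely many colored maps with a given number of vertices, or of edges. Hence $F$ is a series in $p_1,p_2,p_3,q$ with polynomial coefficients, and also a series in $x,y,z$ with polynomial coefficients. We may thus apply to it the specialization $\Theta$ defined by $p_1=p_2=0$, $p_3=q=1$. By definition,
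\begin{equation}\label{eq:xyz}
I=\Theta F\qquad\text{for}\qquad (x,y,z)=(t\nuw,\,t\nub,\,t).
\end{equation}
From now on we regard $I$ as a series in $x,y,z$.

\subsection{A Gaussian matrix}

Fix $N\ge2$. Let $H,H'$ be independent random Hermitian $N\times N$ matrices, each with density proportional to $\exp(-\frac N2\tr H^2)$, so that $\E[H_{ij}H_{kl}]=\delta_{il}\delta_{jk}/N$. For $a,b>0$ and $\theta$ real, put
\[
X=e^{\ii\theta}(aH+\ii bH').
\]
Let $X^\circ=X$, and let $X^\bullet=X^*$ be its conjugate transpose. For any two colors $c,c'$,
\begin{equation}\label{eq:cov}
\E\big[X^c_{ij}X^{c'}_{kl}\big]=\frac{w_{cc'}}N\,\delta_{il}\delta_{jk},
\qquad\text{with}\quad x=e^{2\ii\theta}(a^2-b^2),\quad y=\bar x,\quad z=a^2+b^2 .
\end{equation}
Every $x\in\cs$ and every real $z>|x|$ arise in this way. Define
\[
S=N\Big(p_1\tr X+\frac{p_2}2\tr X^2+\frac{p_3}3\tr X^3+\frac q3\tr (X^*)^3\Big),
\qquad Z=\E\big[e^S\big].
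\]
Here $e^S$ is a formal series in $p_1,p_2,p_3,q$, and expectations are taken coefficientwise.

\begin{lemma}\label{lem:wick}
For $x,y,z$ as in~\eqref{eq:cov} and $s=1/N^2$, one has $\log Z=N^2F$.
\end{lemma}

\begin{proof}
In $e^S$, the monomial $p_1^{m_1}p_2^{m_2}p_3^{m_3}q^m$ comes with a product of $v=m+\sum m_k$ traces, of total degree $h=3m+\sum km_k$, and with the factor $N^v/K$, where $K=3^mm!\prod k^{m_k}m_k!$. There are $h!/K$ permutations $\sigma$ of $\{1,\dots,h\}$ with $m_k$ white cycles of length $k$ and $m$ black cycles of length $3$. For each of them, the product of traces equals
\[
\sum_{\phi:\{1,\dots,h\}\to\{1,\dots,N\}}\ \prod_{j=1}^hX^{c(j)}_{\phi(j),\,\phi(\sigma j)},
\]
where $c(j)$ is the color of the cycle of $j$.

\emph{Wick's formula} says that the expectation of a product of centered, jointly Gaussian variables is the sum, over all pairings $\alpha$ of the factors, of the product of the expectations of the pairs. By~\eqref{eq:cov}, a pairing $\alpha$ contributes $N^{-e}$ times the product of its edge weights if $\phi$ is constant on the cycles of $\sigma\alpha$, and $0$ otherwise. There are $N^f$ such functions $\phi$. Thus $Z$ is the exponential generating function of possibly disconnected colored maps, with $N^{v-e+f}$ in place of $s^g$. Its logarithm counts the connected ones, for which $N^{v-e+f}=N^2s^g$.
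\end{proof}

We need one more classical fact, which is a change of variables in a Gaussian integral. Let $\Delta=\prod_{i<j}(\zeta_j-\zeta_i)$.

\begin{theorem}[Ginibre~\cite{Ginibre}; see also~\cite{BF}]\label{thm:ginibre}
Let $\gamma>0$. If a complex $N\times N$ matrix $G$ has density proportional to $\exp(-\gamma\tr GG^*)$, then its eigenvalues $\zeta_1,\dots,\zeta_N$, listed in random order, have density proportional to $|\Delta|^2\prod_je^{-\gamma|\zeta_j|^2}$ on $\cs^N$.
\end{theorem}

Since $2aH=e^{-\ii\theta}X+e^{\ii\theta}X^*$ and $2\ii bH'=e^{-\ii\theta}X-e^{\ii\theta}X^*$, the density of $X$ is proportional to
\[
\exp\big(-\gamma\tr XX^*+\re(\beta\tr X^2)\big),\qquad
\gamma=\tfrac N4(a^{-2}+b^{-2}),\quad \beta=\tfrac N4(b^{-2}-a^{-2})e^{-2\ii\theta}.
\]
Both $\tr X^2$ and $S$ depend on the eigenvalues of $X$ only. Hence there is a constant $C$ such that, for every symmetric polynomial $P$ in these eigenvalues,
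\begin{equation}\label{eq:eig}
\langle P\rangle:=\E\big[Pe^S\big]=C\int_{\cs^N}P\,\Delta\,\overline\Delta\ \prod_{j=1}^Nd\mu(\zeta_j),
\end{equation}
where
\[
d\mu(\zeta)=\exp\Big(-\gamma|\zeta|^2+\re(\beta\zeta^2)+N\big(p_1\zeta+\tfrac{p_2}2\zeta^2+\tfrac{p_3}3\zeta^3+\tfrac q3\bar\zeta^3\big)\Big)\,d^2\zeta .
\]
The integrals converge coefficientwise because $|\beta|<\gamma$.

\subsection{The KP equation}

\begin{prop}\label{prop:KP}
The generating function of colored maps satisfies
\begin{equation}\label{eq:KP}
F_{13}=F_{22}+\frac s{12}F_{1111}+\frac12(F_{11})^2 .
\end{equation}
\end{prop}

\begin{proof}
For $0\le i<j\le3$, let $f_{ij}\Delta$ be the determinant obtained from the Vandermonde determinant $\Delta$ by replacing its last two exponents $N-2$, $N-1$ by $N-2+i$, $N-2+j$. The $f_{ij}$ are the Schur polynomials of the six partitions that fit in a $2\times2$ square. In terms of $P_k=\sum_l\zeta_l^k=\tr X^k$, they are~\cite[Ch.~I]{Macdonald}
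\begin{gather*}
f_{01}=1,\qquad f_{02}=P_1,\qquad f_{03}=\tfrac12(P_1^2+P_2),\qquad f_{12}=\tfrac12(P_1^2-P_2),\\
f_{13}=\tfrac13(P_1^3-P_3),\qquad f_{23}=\tfrac1{12}(P_1^4+3P_2^2-4P_1P_3).
\end{gather*}
Take $P=f_{ij}$ in~\eqref{eq:eig} and expand the determinant $f_{ij}\Delta$. As $\overline\Delta$ is antisymmetric, the $N!$ terms contribute equally. Integrating $\overline\Delta$ row by row, we obtain Andr\'eief's formula
\[
\langle f_{ij}\rangle=C\,N!\,\det\big(r_0,\dots,r_{N-3},\,r_{N-2+i},\,r_{N-2+j}\big),
\qquad r_k=\Big(\int\zeta^k\bar\zeta^{\,l}\,d\mu(\zeta)\Big)_{0\le l<N}.
\]
Work over the fraction field of $\cs[[p_1,p_2,p_3,q]]$. The alternating form $\det(r_0,\dots,r_{N-3},\cdot,\cdot)$ either is zero, or factors through the two-dimensional quotient by $r_0,\dots,r_{N-3}$. So the six series $\langle f_{ij}\rangle$ are the $2\times2$ minors of a $2\times4$ matrix, and therefore
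\begin{equation}\label{eq:plucker}
\langle f_{01}\rangle\langle f_{23}\rangle-\langle f_{02}\rangle\langle f_{13}\rangle+\langle f_{03}\rangle\langle f_{12}\rangle=0 .
\end{equation}
Now $\langle1\rangle=Z$, and inserting a factor $P_k$ in the brackets amounts to applying $\frac kN\,\partial/\partial p_k$. After multiplication by $12N^2$, identity~\eqref{eq:plucker} thus reads
\[
N^{-2}\big(ZZ_{1111}-4Z_1Z_{111}+3Z_{11}^2\big)+12\big(ZZ_{22}-Z_2^2\big)-12\big(ZZ_{13}-Z_1Z_3\big)=0 .
\]
With $L=\log Z$, the three parentheses are $Z^2(L_{1111}+6L_{11}^2)$, $Z^2L_{22}$ and $Z^2L_{13}$. By Lemma~\ref{lem:wick}, this proves~\eqref{eq:KP} when $y=\bar x$, $z>|x|$ and $s=1/N^2$.

Finally, the coefficient of a monomial in $p_1,p_2,p_3,q$ in the difference of the two sides of~\eqref{eq:KP} is a polynomial in $x,y,z,s$. It vanishes on an open set of values of $(\re x,\operatorname{Im}x,z)$, with $y=\bar x$, for infinitely many values of $s$. Hence it is zero.
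\end{proof}

%=====================================================
\section{Ising cubic maps}\label{sec:Ising}
%=====================================================

\subsection{Erasing a vertex}

Let $\Lambda$ and $\Gamma$ be the derivations in $x,y,z$ that act on the edge weights by
\[
\Lambda w_{ab}=2\sum_{c\in\{\circ,\bullet\}}w_{ac}\,w_{cb}\,w_{c\circ},\qquad \Gamma w_{ab}=w_{a\circ}\,w_{\circ b}.
\]
Explicitly, together with a third derivation $D$,
\begin{equation}\label{eq:ops}
\begin{aligned}
\Lambda&=2(x^3+z^3)\,\partial_x+2z(xz+y^2)\,\partial_y+2z(x^2+yz)\,\partial_z,\\
\Gamma&=x^2\partial_x+z^2\partial_y+xz\,\partial_z,\qquad\qquad D=2x\,\partial_x+z\,\partial_z .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:erase}
The following identities hold, the first one for $p_2=0$ and $p_3=q=1$:
\begin{align}
F_1&=\Lambda F+p_1x+x^2+yz,\label{eq:e1}\\
F_2&=\Gamma F+x/2,\label{eq:e2}\\
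DF&=p_1F_1+2p_2F_2+3p_3F_3.\label{eq:e3}
\end{align}
\end{lemma}

\begin{proof}
A map \emph{rooted} at a half-edge has no symmetry, and thus has $(2e)!$ labelings. Consequently, $kF_k$ counts unlabeled maps rooted at an unweighted white vertex of degree $k$. Likewise, for $w\in\{x,y,z\}$, the series $2w\,\partial_wF$ counts unlabeled maps rooted on an edge of weight $w$. The root half-edge gives this edge an orientation.

Take a rooted map whose root edge has ends of colors $a$ and $b$. Put a vertex of any color $c$ in the middle of this edge, and attach to it, on the left, a white leaf, which becomes the root. The genus does not change, and the weight $w_{ab}$ is replaced by $w_{ac}w_{cb}w_{c\circ}$. So the resulting maps are counted by $\Lambda F$. The construction is undone by deleting the root leaf and merging the two other edges at its neighbor. When there is no vertex of degree $2$, this is possible unless the neighbor is itself a leaf, or carries a loop. There are three such maps, all planar: a single edge, of weight $p_1x$, and a leaf joined to a white or a black loop, of weights $x^2$ and $yz$. This proves~\eqref{eq:e1}.

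Similarly, put a white vertex in the middle of the root edge, and root the map at the half-edge of this vertex that points forward. The resulting maps are counted by $2\Gamma F$. We obtain exactly once every map counted by $2F_2$, except the single loop, of weight $x$. This proves~\eqref{eq:e2}.

Both sides of~\eqref{eq:e3} count maps rooted at a white vertex.
\end{proof}

\subsection{The equation}

Define
\[
\Omega=\tfrac13(D-1)\Lambda-\Gamma^2,\qquad A=x+\Lambda(x^2+yz).
\]

\begin{theorem}\label{thm:PDE}
The Ising series $I$ satisfies
\begin{equation}\label{eq:PDE}
\Omega I=\frac s{12}\,\Lambda^2\big(\Lambda^2I+A\big)+\frac12\big(\Lambda^2I+A\big)^2-\frac{x^2}2 .
\end{equation}
\end{theorem}

\begin{proof}
The operators $\Lambda,\Gamma,D$ commute with $\Theta$ and with the derivatives in the $p_k$. Identity~\eqref{eq:e1} and its successive derivatives in $p_1$ give
\[
\Theta F_1=\Lambda I+x^2+yz,\qquad \Theta F_{11}=\Lambda\Theta F_1+x=\Lambda^2I+A,\qquad \Theta F_{1111}=\Lambda^2\Theta F_{11}.
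\]
Differentiating~\eqref{eq:e2} in $p_2$ and~\eqref{eq:e3} in $p_1$ gives
\[
\Theta F_{22}=\Gamma\Theta F_2=\Gamma^2I+\frac{x^2}2,\qquad
\Theta F_{13}=\tfrac13(D-1)\Theta F_1=\tfrac13(D-1)\Lambda I+x^2 .
\]
It remains to insert these values in~\eqref{eq:KP}.
\end{proof}

Let us check that~\eqref{eq:PDE} is exactly the equation of~\cite[Thm.~3.3]{BCL}. By~\eqref{eq:xyz}, $t=z$, $\nuw=x/z$ and $\nub=y/z$. Evaluating the derivations~\eqref{eq:ops} on these three quantities, we find
\begin{align*}
\Lambda&=2t^2\big((\nuw^2+\nub)\,t\partial_t+\nuw(1-\nub\nuw)\,\partial_{\nub}+(1-\nub\nuw)\,\partial_{\nuw}\big),\\
\Gamma&=t^2\nuw\,\partial_t+t(1-\nub\nuw)\,\partial_{\nub},\qquad\qquad
D=t\partial_t+\nuw\partial_{\nuw}-\nub\partial_{\nub}.
\end{align*}
So $\Lambda$ and $\Omega$ are the operators that bear these names in~\cite{BCL}. Next, $A=x+2B$ with $B=2x^4+3xz^3+x^2yz+2y^2z^2$, and
\begin{align*}
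\tfrac1{12}\Lambda^2x&=x^5+2x^2z^3+yz^4,\\
\tfrac12\Lambda B&=8x^6+21x^3z^3+3z^6+3x^4yz+15xyz^4+6x^2y^2z^2+8y^3z^3,\\
\tfrac1{12}\Lambda^2B&=16x^8+59x^5z^3+32x^2z^6+5x^6yz+54x^3yz^4+11yz^7\\
&\qquad+10x^4y^2z^2+37xy^2z^5+16x^2y^3z^3+16y^4z^4 .
\end{align*}
Hence~\eqref{eq:PDE} expands to
\begin{equation}\label{eq:BCL}
\Omega I=\frac s{12}\Lambda^4I+\frac12(\Lambda^2I)^2+t\big(\nuw+2t^3(2\nuw^4+\nub\nuw^2+2\nub^2+3\nuw)\big)\Lambda^2I+t^5Q,
\end{equation}
where $t^5Q=2xB+2B^2+\frac s{12}\Lambda^2x+\frac s6\Lambda^2B$. This is, term by term, the equation of~\cite{BCL}. It has order $4$, degree $2$ and polynomial coefficients, so the first part of Theorem~\ref{thm:main} is proved.

%=====================================================
\section{Uniqueness and calculation of the coefficients}\label{sec:algo}
%=====================================================

\subsection{Uniqueness}

The series $I$ is symmetric in $x$ and $y$. The next result, which contains~\cite[Prop.~4.1]{BCL}, shows that a small part of this symmetry suffices to single it out.

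\begin{prop}\label{prop:unique}
The series $I$ is the only solution $J\in\qs[s][[x,y,z]]$ of~\eqref{eq:PDE} that vanishes at $x=y=z=0$ and in which $x^d$ and $y^d$ have the same coefficient for every $d$.
\end{prop}

\begin{proof}
Let $J_d=\sum_{a+b+c=d}J_{a,b,c}\,x^ay^bz^c$ be the part of $J$ of degree $d\geq1$ in $x,y,z$. The operators $\Lambda$ and $\Omega$ raise degrees by $2$, and $A$ has no constant term. So the part of degree $d+2$ of~\eqref{eq:PDE} reads
\[
\Omega J_d=R_d,
\]
where $R_d$ only depends on $J_1,\dots,J_{d-3}$. We show how to recover $J_d$ from $R_d$.

The operators~\eqref{eq:ops} preserve the ideal generated by $y$ and $z$. Modulo this ideal, $\Lambda$, $\Gamma$ and $D$ act as $2x^3\partial_x$, $x^2\partial_x$ and $2x\partial_x$. Hence the coefficient of $x^{d+2}$ in $R_d$ is
\[
\Big(\tfrac23d(2d+3)-d(d+1)\Big)J_{d,0,0}=\tfrac13d(d+3)\,J_{d,0,0}.
\]
This determines $J_{d,0,0}$, and thus $J_{0,d,0}$.

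The only terms in~\eqref{eq:ops} that raise the degree in $y$ are $2y^2z\,\partial_y$ and $2yz^2\partial_z$, in $\Lambda$. Hence
\[
\Omega\big(x^ay^bz^c\big)=\tfrac23(2a+c)(b+c)\,x^ay^{b+1}z^{c+1}+\big(\text{terms of degree at most $b$ in $y$}\big).
\]
The coefficient of $x^ay^{b+1}z^{c+1}$ in $R_d$ is therefore $\frac23(2a+c)(b+c)J_{a,b,c}$, plus a combination of coefficients $J_{a',b',c'}$ with $b'>b$. The factor $(2a+c)(b+c)$ only vanishes for the monomials $x^d$ and $y^d$, whose coefficients are already known. All the others follow, by decreasing induction on $b$.
\end{proof}

\begin{remark}
For $d=3$, one has $R_3=2xB+s(x^5+2x^2z^3+yz^4)$, and the procedure gives
\[
J_3=\frac{4+s}6\,(x^3+y^3)+xyz+\frac{1+s}3\,z^3,
\]
in agreement with the direct enumeration of maps with three edges in~\cite{BCL}.
\end{remark}

\subsection{Complexity}

The above proof is an algorithm. Let us run it, with $J=I$, for $d\le3n$. The polynomial $I_{n,g}$ is then $(6n)!$ times the coefficient of $s^g$ in $J_{3n}$, taken at $(x,y,z)=(\nuw,\nub,1)$.

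By Euler's formula, $J_d$ has degree $O(n)$ in $s$, so it has $O(n^3)$ rational coefficients. Forming $R_d$ takes $O(n)$ products of polynomials of this size. Solving for $J_d$ takes $O(n^3)$ operations, since $\Omega$ sends a monomial to a combination of boundedly many monomials. With naive multiplication, we thus perform $O(n^8)$ arithmetic operations in all, and store $O(n^4)$ numbers.

These numbers are small. A labeled cubic map with $d$ edges is given by two permutations and a coloring, so each coefficient of $J_d$ is $m/(2d)!$ for an integer $0\le m\le4^d(2d)!^2$. Every intermediate result is a sum of polynomially many terms. Each term is a product of at most two such coefficients and of a rational number with polynomially bounded numerator and bounded denominator. Hence all numbers have $O(n\log n)$ bits. This completes the proof of Theorem~\ref{thm:main}.\qed

%=====================================================
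\section{The inequality}\label{sec:ineq}
%=====================================================

In the variables $x,y,z$, the operators $\Lambda$ and $\Gamma$ have nonnegative coefficients. This makes Corollary~\ref{cor:ineq} a short consequence of~\eqref{eq:PDE}.

\begin{proof}[Proof of Corollary~\ref{cor:ineq}]
All polynomials are evaluated at $(x,y,z)=(\nuw,\nub,1)$, after the operators have been applied. Let $m=\min(\nuw^2,\nub)$ and $M=\nuw^2+\nub+\nuw/\nub+1/\nuw$. By~\eqref{eq:ops}, the three ratios $(\Lambda x)/x$, $(\Lambda y)/y$ and $(\Lambda z)/z$ lie between $2m$ and $2M$. So if $P$ is homogeneous of degree $d$ with nonnegative coefficients, then
\[
\Lambda^kP\ge(2dm)^kP,\qquad \Omega P\le\tfrac13(2d+3)\,\Lambda P\le\tfrac23d(2d+3)MP .
\]
The part of $I$ of degree $3n$ and genus $g$ has value $\vec I_{n,g}/(6n)$. Extract from~\eqref{eq:BCL} the terms of degree $3n+2$ in $x,y,z$ and degree $g$ in $s$, and drop the last two terms of the right-hand side, which are nonnegative. This gives
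\[
(2n+1)M\,\vec I_{n,g}\ \ge\ 18m^4\Bigg((n-2)^3\vec I_{n-2,g-1}+\sum_{\substack{i+j=n-2\\ h+k=g}}ij\,\vec I_{i,h}\vec I_{j,k}\Bigg).
\]
For $n\ge4$, we have $2n+1\le9n/4$ and $n-2\ge n/2$, and the result follows.
\end{proof}

\end{document}
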